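# Superradiance of vector condensates with near-horizon reflection: all polarizations, beyond leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the growth rates of the hydrogenic levels of a massive vector field around a Kerr black hole with a partially reflecting horizon. The result covers all three polarizations, any subextremal spin and any complex reflectivity of modulus below one. It gives the relative corrections of order $\alpha$ and $\alpha^2\ln\alpha$ in closed form, where $\alpha$ is the mass coupling, with a proved relative error $O(\alpha^2)$. Without reflection, its leading term establishes the magnetic-mode rate conjectured by Baumann, Chia, Stout and ter Haar. For the dominant mode we also allow reflection that mixes polarizations. A surface that absorbs the longitudinal polarization and reflects the transverse one cannot reduce this rate below one third of its Kerr value at small $\alpha$.

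## I. Introduction

An ultralight boson of mass $\mu$ forms hydrogen-like levels around a black hole (BH) of mass $M$ when $\alpha=M\mu$ is small. A level with frequency $\omega$ and azimuthal number $m$ grows if $\omega<m\Omega_H$, where $\Omega_H$ is the horizon angular velocity [1]. Vector levels $|nljm\rangle$ have three polarizations: the electric modes $l=j\pm1$ and the magnetic mode $l=j$. The dominant level is $|1011\rangle$.

For a purely absorbing horizon, the rates have been studied by flux matching [2] and in worldline effective theory [3], which now reproduces the $j=1$ rates at slow rotation [4]. Baumann et al. [5] derived the leading electric rates at arbitrary spin. For the magnetic rates they conjectured a formula and tested it numerically. Next-to-leading corrections are known for scalars [6]. Yang et al. [7] recently gave a Seiberg–Witten connection formula for all three vector polarizations and continued it numerically to bound states. We are not aware of closed-form corrections to the vector rates.

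Structure near the horizon is commonly modeled by a reflectivity $\mathcal R$. Its effect on scalar levels was computed in Refs. [8, 9]. Jia et al. [10] treated the electric vector modes at leading order, with one real reflectivity. They found that reflection can increase the rate at high spin, and called this the growth anomaly.

Here we remove these restrictions and control the error. For the dominant level, in units $M=1$ and with spin $\chi$, our result is

$$
\operatorname{Im}\omega=2\alpha^7(\chi-2E)(1-2\chi\alpha)\,\alpha^{-40\alpha^2/3}\,
\frac{\sinh 2\pi P}{\sinh 2\pi(P+E)}\,
\frac{1-|\mathcal R|^2}{|1+\mathcal Re^{i\phi}|^2}\,\bigl[1+O(\alpha^2)\bigr].\tag{1}
$$

Here $E$ is the level energy, $P=(\chi-2r_+E)/(r_+-r_-)$, and $\phi$ is the explicit phase (18).

Section II solves the separated equations. Section III derives the spectrum for every level (Theorem 1), extends it to reflection matrices (Theorem 2), and discusses the anomaly. Section IV treats the growth time, and Section V concludes.

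We set $G=\hbar=c=M=1$ and use signature $(-,+,+,+)$. We fix integers $j\ge1$, $|m|\le j$ and $n\ge1$, and write

$$
J=j(j+1),\qquad \omega=\alpha\sqrt{1-\alpha^2/\nu^2},\qquad k^2=\alpha^2-\omega^2=\alpha^4/\nu^2 .
$$

All estimates are uniform for $0<\chi\le\chi_0<1$ and for $\nu$ in the complex disc $\mathcal D=\{|\nu-n|\le\frac12\}$.

## II. Proca equation in Kerr spacetime and solutions for all three polarizations

### A. Separable ansatz and first-order form

In Boyer–Lindquist coordinates let $\Delta=r^2-2r+\chi^2=(r-r_+)(r-r_-)$, $g=r_+-r_-$ and $u=\cos\theta$. Introduce the vectors

$$
\ell_\pm=\Bigl(\pm\frac{r^2+\chi^2}{\Delta},1,0,\pm\frac\chi\Delta\Bigr),\qquad
m_\pm=\Bigl(\pm i\chi\sin\theta,0,1,\pm\frac{i}{\sin\theta}\Bigr).
$$

We use the separation theorem of Refs. [11, 12]. For $Z=e^{-i\omega t+im\varphi}R(r)S(u)$, the field defined by

$$
\ell_\pm\!\cdot A=\frac{\ell_\pm\!\cdot\nabla Z}{1\pm ir/\lambda},\qquad
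m_\pm\!\cdot A=\frac{m_\pm\!\cdot\nabla Z}{1\pm\chi u/\lambda}\tag{2}
$$

solves the Proca equation provided that

$$
w\Bigl(\frac{\Delta R'}{w}\Bigr)'+\Bigl[\frac{K^2}{\Delta}-\alpha^2w+s\,\frac{\lambda^2-r^2}{w}\Bigr]R=0\tag{3}
$$

and that $S$ solves the same equation with $r\to i\chi u$ and $\Delta\to\chi^2(1-u^2)$. Here $\lambda$ is the separation parameter, and

$$
w=r^2+\lambda^2,\quad K=\omega(r^2+\chi^2)-m\chi,\quad s=\omega\lambda+\beta,\quad \lambda\beta=\chi(m-\chi\omega).
$$

The identity $K^2+s^2r^2=w(\omega^2r^2+\beta^2)$ turns Eq. (3) into

$$
\Delta R'=-srR+wQ,\qquad \Delta Q'=srQ+NR,\qquad N=N_0-2\alpha^2r+k^2r^2,\tag{4}
$$

with $N_0=\alpha^2\chi^2-\beta^2$. This form of the radial equation appears in Ref. [7]. Its angular counterpart, with $b=\lambda/\chi$, is

$$
(1-u^2)S'=suS+(b^2-u^2)T,\qquad (1-u^2)T'=-suT+N_\theta S,\tag{5}
$$

where $N_\theta=-N_0+k^2\chi^2u^2$.

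### B. Electric and magnetic angular eigenvalues

Let $\mathcal L=\partial_u(1-u^2)\partial_u-m^2/(1-u^2)$ and $V_\theta=2m\chi\omega-\chi^2\omega^2+\alpha^2\lambda^2-k^2\chi^2u^2$. Eliminating $T$ or $S$ from Eq. (5) gives, respectively,

$$
(\mathcal L+V_\theta-s)S+\frac{2\chi^2u}{\lambda^2-\chi^2u^2}\bigl[(1-u^2)S'-suS\bigr]=0,\tag{6}
$$

$$
(\mathcal L+V_\theta+s)T-\frac{N_\theta'}{N_\theta}\bigl[(1-u^2)T'+suT\bigr]=0.\tag{7}
$$

Equation (6) is a small, relatively bounded perturbation of the Legendre problem when $\alpha\lambda$ is of order one. The same holds for Eq. (7) when $\beta$ is of order one. Analytic perturbation theory for a simple eigenvalue [13] and the implicit function theorem then give the branches below. They are holomorphic in $\nu$ and real for real $\nu$.

*Electric branches.* First-order perturbation theory in Eq. (6) yields

$$
\alpha^2\lambda^2-s+2m\chi\omega-\chi^2\omega^2=J+\frac{\chi^2}{\lambda^2}\bigl[1+(2s-3)\langle u^2\rangle\bigr]+O(\alpha^4),
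$$

with $\langle u^2\rangle=(2J-2m^2-1)/[(2j-1)(2j+3)]$. At $\alpha=0$ this has two simple roots $\alpha\lambda=s_0$. We label $s_0=-j$ by $l=j-1$, and $s_0=j+1$ by $l=j+1$.

For both roots the square bracket equals $2(s_0^2-m^2)/(2s_0+1)$. Using $\omega^2\lambda^2=s^2-2\chi\omega(m-\chi\omega)-\beta^2$, we find

$$
\begin{gathered}
\tau\equiv\alpha^2\lambda^2=s_0^2-2m\chi\alpha+O(\alpha^2),\qquad s=s_0+\sigma\alpha^2+O(\alpha^3),\\
\sigma=-\frac{s_0^2}{(2s_0-1)\nu^2}-\frac{\chi^2(1-m^2/s_0^2)}{2s_0+1}.
\end{gathered}\tag{8}
$$

*Magnetic branch, $l=j$.* Since $N_\theta'=O(\alpha^4)$, Eq. (7) gives $s+2m\chi\omega-\chi^2\omega^2+\alpha^2\lambda^2=J+O(\alpha^4)$. Hence

$$
\begin{gathered}
s=J-2m\chi\alpha+O(\alpha^2),\qquad \beta=J-(2+J^{-1})m\chi\alpha+O(\alpha^2),\\
s^2+s+N_0=J+O(\alpha^4).
\end{gathered}\tag{9}
$$

On this branch $b=m/J+O(\alpha)$, so the denominators in Eq. (2) can vanish inside the sphere. However, Eq. (5) implies

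$$
\sin\theta\;m_\pm\!\cdot\nabla Z=\mp(b\pm u)\bigl[(\beta\pm\chi\omega u)S\pm(b\mp u)T\bigr]Re^{-i\omega t+im\varphi},
$$

so these zeros cancel. Near the axis the denominators do not vanish. There $S=[(1-u^2)T'+suT]/N_\theta$ is $(1-u^2)^{|m|/2}$ times an analytic function. Thus $A$ is a smooth Proca field, for every $m$ and every spin in our range.

### C. The near region

Let $F=R$ for the electric modes and $F=Q$ for the magnetic mode. Put

$$
z=\frac{r-r_+}{g},\qquad P=\frac{m\chi-2r_+\omega}{g},\qquad \bar P=P+\omega,\qquad L=(2\omega r-m\chi)^2-4\omega^2\Delta .
$$

The function $L$ is linear in $r$, and $K^2/\Delta=L/\Delta-2m\chi\omega+O(\alpha^2)$ for bounded $r$. By Eqs. (4), (8) and (9), all three polarizations satisfy

$$
(\Delta F')'+(L/\Delta-J)F=O(\alpha^2)F+O(\alpha^2)\Delta F'\qquad(r_+<r\le3).\tag{10}
$$

We call the equation with zero right-hand side the model equation. It is the near-region equation familiar from scalar scattering [14]. Its solutions are

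$$
F^0_\pm=z^{\pm iP}(1+z)^{\mp i(P+2\omega)}\,{}_2F_1(-j\mp2i\omega,\;j+1\mp2i\omega;\;1\pm2iP;\;-z).
$$

At large $r$ they behave as $C_\pm r^j$, with

$$
C_\pm=\frac{(2j)!\;\Gamma(1\pm2iP)}{g^j\,\Gamma(j+1\mp2i\omega)\,\Gamma(j+1\pm2i\bar P)}.\tag{11}
$$

Let $F_\pm\sim z^{\pm iP}$ be the exact ingoing and outgoing solutions, and define

$$
X_1=\frac12\Bigl(\frac{F_+}{C_+}+\frac{F_-}{C_-}\Bigr),\qquad
X_2=\frac1{2iP}\Bigl(\frac{F_+}{C_+}-\frac{F_-}{C_-}\Bigr).
$$

Both are real for real $\nu$. Their model counterparts have coefficients of $r^j$ equal to $1$ and $0$.

At $r=3$, each $X_i$ and its derivative differ from the model values by $O(\alpha^2)$, even at the superradiant threshold $P=0$. To see this, use the variable $\varrho=\ln[z/(1+z)]$. Equation (10) becomes $F_{\varrho\varrho}+P^2F=O(e^\varrho)(|F|+|F_\varrho|)$. The Volterra equations for the solutions asymptotic to $\cos P\varrho$ and $P^{-1}\sin P\varrho$ converge uniformly, and their kernels differ from the model kernels by $O(\alpha^2)$. The $X_i$ are bounded combinations of these two solutions, because $C_+=C_-$ at $P=0$.

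The system (4) is traceless, so $R_1Q_2-R_2Q_1$ is constant. Evaluating it at the horizon for the pair $X_1,X_2$ gives the exact identity

$$
R_1Q_2-R_2Q_1=\frac{g}{d\,C_+C_-},\qquad
d=\begin{cases}\lambda^2+r_+^2&\text{(electric)},\\ \beta^2+\omega^2r_+^2&\text{(magnetic)}.\end{cases}\tag{12}
$$

### D. Matching to the far region with an error bound

The scalar equation (3) requires an intermediate region [5, 10]. The system (4) does not. Set $x=\alpha^2r$. For the electric modes, $Y=(R,\lambda^2Q)$ obeys

$$
rY'=\frac{r^2}{\Delta}\begin{pmatrix}-s&\frac1r+\frac x\tau\\[2pt] \tau\bigl(\frac{x}{\nu^2}-2\bigr)+\frac{\chi^2[\tau-(m-\chi\omega)^2]}{r}&s\end{pmatrix}Y .
$$

For the magnetic mode, $Y=(Q,N_0R/r)$ obeys

$$
rY'=\frac{r^2}{\Delta}\begin{pmatrix}s&1+\frac{x^2/\nu^2-2x}{N_0}\\[2pt] N_0\bigl(1+\frac{\lambda^2}{r^2}\bigr)&-s\end{pmatrix}Y-\begin{pmatrix}0&0\\0&1\end{pmatrix}Y .
$$

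To compare these with the model, let $F$ solve the model equation and put $V=\Delta F'+s_1rF$ for a constant $s_1$. Then

$$
\Delta V'=s_1rV+\bigl[(J+s_1)\Delta-s_1^2r^2-L\bigr]F .
$$

We make the following choices, and evaluate the bracket with Eqs. (8) and (9).

- Electric: $s_1=s_0$ and $Y^0=(F,V)$. The bracket is $\lambda^2(N_0-2\alpha^2r)+O(\alpha^2r)$.
- Magnetic: $s_1=-s$ and $Y^0=(F,V/r)$. The bracket is $N_0w+O(\alpha^2r+\alpha^4r^2)$.

Write the model system as $r\,\partial_rY^0=[\mathsf A+\mathsf B(r)]Y^0$, with $\mathsf A$ constant. On $3\le r\le\alpha^{-2}$ the exact system is then

$$
rY'=\bigl[\mathsf A+\mathsf B(r)+\mathsf G(x)+\alpha^2\mathsf H(r)\bigr]Y.\tag{13}
$$

Here $\mathsf G$ collects the $x$-dependent entries above, without the factor $r^2/\Delta$. We have

$$
\mathsf B=\mathsf B_1/r+O(r^{-2}),\qquad \mathsf G=\mathsf G_1x+O(x^2),\qquad \mathsf H=\mathsf H_0+O(r^{-1}+x).
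$$

The constant is $\mathsf H_0=2\mathsf G_1+\alpha^{-2}\delta\mathsf A$, where $\delta\mathsf A$ is the difference between the constant terms of the exact and model matrices.

The eigenvalues $p>p'$ of $\mathsf A$ are $\pm|s_0|$ in the electric case and $j,-j-1$ in the magnetic case. In particular $p-p'\ge2$. Let $v$ and $v^*$ be right and left eigenvectors for $p$, with $v^*v=1$.

**Lemma.** Let $Y^0$ be a model solution, bounded at $r=3$, with $r^{-p}Y^0\to cv$. Let $Y$ solve Eq. (13) with $Y(3)=Y^0(3)+O(\alpha^2)$. Let $y_{\rm f}=v+O(x)$ be the regular solution of $x\,\partial_xy=(\mathsf A-p+\mathsf G)y$. Then, at $r=\alpha^{-2}$,

$$
r^{-p}Y=c\,\alpha^{2\zeta\alpha^2}y_{\rm f}(1)+O(\alpha^2),\qquad
\zeta=\frac{4(6lj+3l+3j+2)}{(l+j)(l+j+1)(l+j+2)}.\tag{14}
$$

*Proof.* The Frobenius expansions are

$$
\begin{aligned}
y_{\rm n}&\equiv r^{-p}Y^0=cv+\frac cr(p-1-\mathsf A)^{-1}\mathsf B_1v+O(r^{-2}\ln r),\\
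y_{\rm f}&=v+x(p+1-\mathsf A)^{-1}\mathsf G_1v+O(x^2).
\end{aligned}
$$

Insert $y_{\rm c}=y_{\rm n}+c(y_{\rm f}-v)$ into the equation for $r^{-p}Y$. The residual is

$$
-\mathsf G(y_{\rm n}-cv)-c\mathsf B(y_{\rm f}-v)-\alpha^2\mathsf Hy_{\rm c}=-\alpha^2ch+\alpha^2O(r^{-1}\ln r+x),
$$

where

$$
h=\bigl[\mathsf H_0+\mathsf G_1(p-1-\mathsf A)^{-1}\mathsf B_1+\mathsf B_1(p+1-\mathsf A)^{-1}\mathsf G_1\bigr]v .
$$

Decompose $h=\epsilon v+(\mathsf A-p)h'$ with $\epsilon=v^*h$, and add $\alpha^2c(\epsilon y_{\rm f}\ln r-h')$ to $y_{\rm c}$. The residual becomes $\alpha^2O(r^{-1}\ln r+x+\alpha^2\ln r)$. Its integral against $dr/r$ is $O(\alpha^2)$, and the mismatch at $r=3$ is also $O(\alpha^2)$.

The forward propagator is bounded by Grönwall's inequality. Indeed, $\mathsf A-p$ has eigenvalues $0$ and $p'-p<0$, and $\int\|\mathsf B+\mathsf G+\alpha^2\mathsf H\|\,dr/r=O(1)$. Therefore, at $r=\alpha^{-2}$,

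$$
r^{-p}Y=c(1-2\epsilon\alpha^2\ln\alpha)\,y_{\rm f}(1)+O(\alpha^2).
$$

It remains to evaluate $\epsilon$ at $\alpha=0$, since its $O(\alpha)$ part falls within the error. In an eigenbasis of $\mathsf A$, the products of diagonal entries cancel between the last two terms of $h$.

In the electric case, use the eigenvectors $(1,s_0)$ and $(0,1)$, with eigenvalues $-s_0$ and $s_0$. In this basis

$$
\mathsf G_1=\begin{pmatrix}1/s_0&1/s_0^2\\ s_0^2/\nu^2-1&-1/s_0\end{pmatrix},\qquad
\mathsf B_1=\begin{pmatrix}-s_0&1\\ \chi^2(s_0^2-m^2)-s_0^2&s_0\end{pmatrix}.
$$

For $p=\mp s_0$ we obtain, using Eq. (8),

$$
\pm\epsilon=-\sigma+\frac2{s_0}-\frac{\chi^2(1-m^2/s_0^2)-1}{2s_0+1}-\frac{s_0^2/\nu^2-1}{2s_0-1}
=\frac2{s_0}+\frac1{2s_0+1}+\frac1{2s_0-1}.
$$

In the magnetic case $\delta\mathsf A=O(\alpha^4)$, and in the original basis

$$
\mathsf G_1=\frac2{J^2}\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
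\mathsf B_1=2\begin{pmatrix}J&1\\-J^2&-J\end{pmatrix}.
$$

The eigenvectors are $(1,-j^2)$ and $(1,-(j+1)^2)$, which gives

$$
\epsilon=-\frac4{2j+1}-\frac{2(j+1)^2}{j(2j+1)^2}-\frac{2j^2}{(j+1)(2j+1)^2}=-\frac{2(3J+1)}{J(2j+1)}.
$$

In all three cases $\epsilon=-\zeta$. ∎

As an independent check, the fine-structure coefficient of Ref. [5] is exactly $2/n-\zeta$.

Eliminating one component from the far system shows that $R$ obeys, up to $O(\alpha^2)$ in the coefficients, the Coulomb equation

$$
R_{xx}=\Bigl[\frac1{\nu^2}-\frac2x+\frac{l(l+1)}{x^2}\Bigr]R.\tag{15}
$$

Let $\psi_l=x^{l+1}[1+O(x)]$ be its regular solution. The leading Frobenius terms show that $F\sim r^j$ continues into $R\sim\kappa r^{l+1}$, where

$$
\kappa=1\quad(l=j-1),\qquad \kappa=\frac{j-s}{N_0}\quad(l=j),\qquad \kappa=\frac{2j+1}{(2j+3)\lambda^2}\quad(l=j+1).
$$

Define $\hat R_i=\kappa^{-1}\alpha^{2l+2-2\zeta\alpha^2}R_i$. By the Lemma, at $x=1$ and together with first derivatives in $x$,

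$$
\hat R_1=\psi_l+O(\alpha^2),\qquad \hat R_2=O(\alpha^2).
$$

Their Wronskian $W$ in $x$ is much smaller than these errors, but Eq. (12) determines it with relative accuracy. Since $R_1Q_2-R_2Q_1=\alpha^2(\Delta/w)W(R_1,R_2)$,

$$
\eta\equiv W(\hat R_1,\hat R_2)\big|_{x=1}=\frac{g\,\alpha^{4l+2-4\zeta\alpha^2}}{\kappa^2d\,C_+C_-}\bigl[1+O(\alpha^2)\bigr].\tag{16}
$$

Finally, on $x\ge1$ the coefficients of Eq. (3), written in $x$, differ uniformly by $O(\alpha^2)$ from those of Eq. (15). By the stability of exponential dichotomies [15], Eq. (3) has a decaying solution $R_\infty$ whose data at $x=1$ are those of the decaying Whittaker function plus $O(\alpha^2)$. It is holomorphic in $\nu$ and real for real $\nu$.

## III. The corrected spectrum with near-horizon reflection and the growth anomaly

### A. Reflective boundary condition and the corrected rate

We require decay at infinity and impose

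$$
F\sim z^{iP}+\mathcal R\,z^{-iP}\qquad(r\to r_+).\tag{17}
$$

The reflectivity may depend on frequency. We assume only that it is holomorphic on $\mathcal D$, with $|\mathcal R|\le\rho<1$. Define $e^{i\phi}=C_-/C_+$. For real frequency,

$$
\phi=2\arg\frac{\Gamma(j+1-2i\omega)\,\Gamma(j+1+2i\bar P)}{\Gamma(1+2iP)}.\tag{18}
$$

**Theorem 1.** Let $l\in\{j-1,j,j+1\}$ and $n\ge l+1$. For sufficiently small $\alpha$ there is a real energy $E=\alpha(1-\alpha^2/2n^2)+O(\alpha^5)$, independent of $\mathcal R$, with the following property. The branch $(l,j,m)$ has exactly one quasi-bound frequency with $\nu\in\mathcal D$, and it is

$$
\omega=E+i\Gamma_0\Phi\,\bigl[1+O(\alpha^2)\bigr],\qquad \Phi=\frac{1-\mathcal Re^{i\phi}}{1+\mathcal Re^{i\phi}},\tag{19}
$$

$$
\Gamma_0=\mathcal N\alpha^{2l+2j+5}\,(1+2\xi m\chi\alpha)\,\alpha^{-4\zeta\alpha^2}\,g^{2j+1}\,\bar P\,\frac{\sinh2\pi P}{\sinh2\pi\bar P}\prod_{q=1}^j(q^2+4\bar P^2).\tag{20}
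$$

The quantities $P,\bar P,\phi,\mathcal R$ are evaluated at $E$, and $\zeta$ is given by Eq. (14). The remaining constants are

$$
\mathcal N=\frac{2^{2l+1}(n+l)!}{n^{2l+4}(n-l-1)!}\left[\frac{l!\;\mathcal M}{(l+j)!\,(l+j+1)!}\right]^2
$$

and

| $l$ | $\mathcal M$ | $\xi$ |
|---|---|---|
| $j-1$ | $1$ | $j^{-2}$ |
| $j$ | $1+1/j$ | $j^{-2}-(j+1)^{-2}$ |
| $j+1$ | $1$ | $-(j+1)^{-2}$ |

The mode grows if and only if $E<m\Omega_H$.

*Proof.* The solution obeying Eq. (17) is proportional to $X_1+iP\Phi X_2$. With $D_i=W(R_\infty,\hat R_i)|_{x=1}$, the eigenvalue condition is

$$
D_1+iP\Phi D_2=0.\tag{21}
$$

On $\mathcal D$ we have $|e^{i\phi}|=1+O(\alpha^3)$, so $\Phi$ is bounded. Also $D_2=O(\alpha^2)$. The function $D_1$ differs by $O(\alpha^2)$ from the Coulomb Wronskian, which is $1/\Gamma(l+1-\nu)$ times a nonvanishing factor.

By Rouché's theorem, $D_1$ has exactly one zero $\nu_1$ in $\mathcal D$, and Eq. (21) has exactly one root. Both are $n+O(\alpha^2)$. The zero $\nu_1$ is real by conjugation symmetry, and we set $E=\omega(\nu_1)$.

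At $\nu_1$ we have $\hat R_1=\gamma R_\infty$ for some $\gamma$. Hence $D_2(\nu_1)=\eta/\gamma$ exactly. Green's identity for Eq. (15), together with Cauchy's estimate for the error, gives

$$
D_1'(\nu_1)=-\frac{2I}{n^3\gamma}\bigl[1+O(\alpha^2)\bigr].
$$

Here $I=\int_0^\infty\psi_l^2\,dx$ at $\nu=n$ is the hydrogen normalization,

$$
\frac1I=\frac{2^{2l+2}(n+l)!}{n^{2l+4}(n-l-1)!\,[(2l+1)!]^2}.
$$

By Cauchy's estimate, the derivative of $P\Phi D_2$ near $\nu_1$ is $O(\alpha^2)$. Expanding Eq. (21) about $\nu_1$ therefore gives

$$
\nu-\nu_1=\frac{iP\Phi\,n^3\eta}{2I}\bigl[1+O(\alpha^2)\bigr].
$$

Since $d\omega/d\nu=(\alpha^3/n^3)[1+O(\alpha^2)]$, this is Eq. (19) with $\Gamma_0=\alpha^3P\eta/2I$.

We now evaluate $\eta$ from Eq. (16). Up to relative errors $O(\alpha^2)$, the identity $|\Gamma(1+iy)|^2=\pi y/\sinh\pi y$ gives

$$
\frac{P}{C_+C_-}=g^{2j}\Bigl[\frac{j!}{(2j)!}\Bigr]^2\bar P\,\frac{\sinh2\pi P}{\sinh2\pi\bar P}\prod_{q=1}^j(q^2+4\bar P^2).
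$$

To the same accuracy, $1/(\kappa^2d)$ equals $\lambda^{-2}$, $\beta^2/(s-j)^2$ and $\lambda^2(2j+3)^2/(2j+1)^2$ for $l=j-1$, $j$ and $j+1$. By Eqs. (8) and (9), these are $1+2\xi m\chi\alpha$ times

$$
\frac{\alpha^2}{j^2},\qquad \frac{(j+1)^2}{j^2},\qquad \frac{(j+1)^2(2j+3)^2}{(2j+1)^2\alpha^2},
$$

respectively. Collecting the factors gives Eq. (20).

Finally, $\operatorname{Re}\Phi\ge(1-\rho)/(1+\rho)$. Thus $\operatorname{Im}\omega$ has the sign of $P=2r_+(m\Omega_H-E)/g$, and $\omega=E$ when $P=0$. ∎

Equation (1) is the case $|1011\rangle$, for which $\mathcal N=1/2$, $\xi=1$ and $\zeta=10/3$.

Replacing $\bar P$ by $P$ and dropping the two correction factors reduces Eq. (20) to the formula of Ref. [5]. This includes the magnetic factor $(1+1/j)^2$ that was conjectured there.

### B. Reflection that mixes polarizations

A material surface need not preserve the separated polarizations. Take any finite set of branches with the same $m\ge1$, and call them channels. Give the channels equal horizon flux per unit amplitude. We replace Eq. (17) by $\mathbf a_-=\mathcal R\,\mathbf a_+$, where $\mathbf a_\pm$ are the coefficients of $F_\pm$ and $\mathcal R$ is now a matrix. Each channel must decay at infinity.

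**Theorem 2.** Let channel 1 be $(l,j)=(m-1,m)$, and let $n=m$. Suppose that $\mathcal R$ is holomorphic on $\mathcal D$ with operator norm at most $\rho<1$. Then Theorem 1 holds for this level with $\Phi$ replaced by

$$
\Phi_{11}=\bigl[(1-U)(1+U)^{-1}\bigr]_{11},\qquad U=e^{i\phi/2}\,\mathcal R\,e^{i\phi/2},
$$

where $\phi$ is the diagonal matrix of channel phases (18). Moreover,

$$
\frac{1-\rho}{1+\rho}\le\operatorname{Re}\Phi_{11}\le\frac{1+\rho}{1-\rho},\tag{22}
$$

and both bounds are attained.

*Proof.* Put $\mathbf a=e^{-i\phi/2}\mathbf a_+$, and regard $D_1$ and $D_2$ as diagonal matrices. The decay conditions read

$$
D_1(1+U)\mathbf a+iPD_2(1-U)\mathbf a=0 .
$$

Every other channel has $l\ge m=n$, so its $D_1$ is bounded away from zero on $\mathcal D$. Use $(1+U)\mathbf a$ as the unknown and eliminate those channels by a Schur complement. Since $D_2=O(\alpha^2)$, this leaves Eq. (21) for channel 1, with $\Phi$ replaced by $\Phi_{11}+O(\alpha^2)$. The proof of Theorem 1 then applies.

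For the bounds, write the first basis vector as $(1+U)y$. Then

$$
\operatorname{Re}\Phi_{11}=\frac{|y|^2-|Uy|^2}{|y+Uy|^2}.
$$

The triangle inequality and $|Uy|\le\rho|y|$ give Eq. (22). Equality holds for $U=\pm\rho$. ∎

To interpret this result, consider the two electric channels with $j=m$. Near the horizon, write $A=\alpha^{-1}\nabla\Theta+\mathcal A$, with a longitudinal scalar $\Theta$ and a transverse field $\mathcal A$. In this standard Stückelberg decomposition, the horizon flux is proportional to $\int(|\Theta|^2+|\mathcal A|^2)\,d\Omega$.

For an ingoing wave, Eq. (2) gives $\Theta=\alpha Z/(1+ir_+/\lambda)$ and

$$
m_\pm\!\cdot\mathcal A=\frac i\lambda(r_+\pm i\chi u)\,m_\pm\!\cdot\nabla Z\,[1+O(\alpha)].
$$

For an outgoing wave, every explicit $i$ changes sign. We have $m_+\!\cdot m_-=2|r_++i\chi u|^2$, and $Z$ tends to the spherical harmonic $Y_{jm}$ in both channels. The longitudinal and transverse amplitudes are therefore in the ratio $1:\sqrt J/s_0$. As $\alpha\to0$, the two channels become the orthonormal vectors

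$$
\frac{(\sqrt j,\,-\sqrt{j+1})}{\sqrt{2j+1}}\quad(l=j-1),\qquad
\frac{(\sqrt{j+1},\,\sqrt j)}{\sqrt{2j+1}}\quad(l=j+1).
$$

Both channels have the same phase $\phi$. Suppose the surface reflects the longitudinal and transverse harmonics with reflectivities $\mathcal R_L$ and $\mathcal R_T$. We fix their phases so that $\mathcal R_L=\mathcal R_T$ reproduces Eq. (17). Theorem 2 then gives

$$
\frac{\operatorname{Im}\omega}{\Gamma_0}=\frac{j}{2j+1}\,\frac{1-|\mathcal R_L|^2}{|1+\mathcal R_Le^{i\phi}|^2}
+\frac{j+1}{2j+1}\,\frac{1-|\mathcal R_T|^2}{|1+\mathcal R_Te^{i\phi}|^2}+O(\alpha).\tag{23}
$$

Without reflection, this is the separation into longitudinal and transverse absorption used in Refs. [2, 3].

If $\mathcal R_L=0$, the dominant mode grows at no less than one third of its Kerr rate, up to $O(\alpha)$, for every $|\mathcal R_T|<1$. The quenching found in Ref. [10] as $\mathcal R\to1$ therefore requires reflection of the longitudinal polarization as well.

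### C. The superradiance modifier and the anomaly condition

For a scalar reflectivity, the rate is multiplied by

$$
f=\operatorname{Re}\Phi=\frac{1-|\mathcal R|^2}{1+|\mathcal R|^2+2|\mathcal R|\cos\Psi},\qquad \Psi=\arg\mathcal R+\phi ,
$$

up to $O(\alpha^2)$. For scalar fields, this form and the bounds (22) were obtained at leading order in Refs. [8, 9]. For all three vector polarizations, the anomaly $f>1$ occurs precisely when

$$
\cos\Psi<-|\mathcal R|.\tag{24}
$$

Expanding Eq. (18), with $\psi$ the digamma function,

$$
\phi=2\sum_{q=1}^j\arctan\frac{2P}{q}+4\alpha\bigl[\operatorname{Re}\psi(j+1+2iP)-\psi(j+1)\bigr]+O(\alpha^2).
$$

For $j=1$ and $\mathcal R>0$, the first term reproduces the criterion $2P>\sqrt{(1+\mathcal R)/(1-\mathcal R)}$ of Ref. [10]. The second term is its first correction.

As for scalars [9], the criterion depends on where the reflection phase is referenced. Suppose the reflectivity $\mathcal R_*$ is defined through the waves $e^{\mp i(\omega-m\Omega_H)r_*}$, with the tortoise coordinate of Ref. [10]. Near the horizon that coordinate is $r_*\simeq(2r_+/g)\ln z+r_++2\ln(g/2)$, so

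$$
\mathcal R=\mathcal R_*\exp\bigl\{-2i(m\Omega_H-\omega)[r_++2\ln(g/2)]\bigr\}.
$$

This phase is of order one and is absent from their criterion. For $\mathcal R_*>0$, the dominant mode has, as $\alpha\to0$,

$$
\Psi=2\arcsin\chi-\chi-\frac{\chi}{r_+}\ln(1-\chi^2).
$$

At $\chi=0.99$ this gives $\cos\Psi\simeq0.53$, so no positive $\mathcal R_*$ produces an anomaly. At $\chi=0.9$ it gives $\cos\Psi\simeq-0.72$, so the anomaly is present for $\mathcal R_*\lesssim0.72$. High spin is also not necessary: at any spin, Eq. (24) holds for a fraction $\pi^{-1}\arccos|\mathcal R|$ of all reflection phases.

## IV. Effects of reflection on the evolution

Consider the adiabatic evolution of a single level, neglecting gravitational-wave losses and the small dependence of $\operatorname{Re}\omega$ on $\mathcal R$. The conservation laws then fix the BH mass and spin as functions of the condensate mass $M_{\rm v}$, independently of $\mathcal R$. The time needed to grow from a seed $M_{\rm s}$ to a mass $M_1$ below saturation is

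$$
t_{\mathcal R}=\int_{M_{\rm s}}^{M_1}\frac{dM_{\rm v}}{2f\,\Gamma_0M_{\rm v}},
$$

where $f=\operatorname{Re}\Phi_{11}$ in the matrix case. To the accuracy of our rates, this has three consequences.

1. The ratio $t_{\mathcal R}/t_0$ lies between the two bounds in Eq. (22).
2. For the dominant mode with $\mathcal R_L=0$, Eq. (23) gives $t_{\mathcal R}\le3t_0$.
3. As $M_{\rm s}\to0$, the lower endpoint dominates the integral, and $t_{\mathcal R}/t_0\to1/f_{\rm initial}$.

So if the anomaly is present initially and the seed is small enough, the reflecting system reaches any prescribed mass below saturation first. This is compatible with the delay in reaching saturation itself, reported in Ref. [10] for a seed of $10^{-5}M$.

## V. Conclusion and discussion

We have obtained the rate of every hydrogenic vector level with $j\ge1$, with or without near-horizon reflection, to relative accuracy $O(\alpha^2)$. Two observations make this possible. In suitable first-order variables, all three polarizations reduce to one two-scale problem. An exact Wronskian then fixes the small width without any need to track subdominant tails. The same analysis proves the conjectured magnetic rate, and it gives the rate of the levels $|m,m-1,m,m\rangle$ for a general finite reflection matrix.

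The estimates are not uniform as $\chi\to1$ or $\rho\to1$, and we have not computed their constants or made numerical comparisons. A strictly local boundary law can couple infinitely many angular channels, which Theorem 2 does not cover. Extending the estimates to that case and to near-extremal spin are the natural next steps.
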